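# Socle degrees of Frobenius powers: the exact range of the converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a graded Gorenstein algebra in characteristic $p$, and let $R/J$ be an artinian quotient. If $R/J$ has finite projective dimension, then its socle degrees determine those of $R/J^{[q]}$ by a linear formula. Kustin and Vraciu proved the converse for complete intersections and asked about Gorenstein rings. We weaken their hypothesis to a lexicographic inequality, and we determine in which dimensions the converse holds. Among all Gorenstein rings it holds for every $q$ only in dimension $0$, and for all large $q$ exactly in dimension at most $1$. Among reduced rings, both bounds rise by exactly one.

&nbsp;

Fix a field $k$ of characteristic $p>0$ and a positively graded Gorenstein $k$-algebra $R$, with irrelevant ideal $\mathfrak m$, dimension $n$, and $a$-invariant $a$. Let $J$ be a homogeneous $\mathfrak m$-primary ideal, and let $q=p^e$ with $e\ge1$. List the socle degrees of $R/J$ and of $R/J^{[q]}$ in *decreasing* order, as $d_1\ge\dots\ge d_\ell$ and $D_1\ge\dots\ge D_L$. Put
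$$\mathbf D=(D_1,\dots,D_L),\qquad \mathbf E=\bigl(qd_1-(q-1)a,\ \dots,\ qd_\ell-(q-1)a\bigr).$$
If $\operatorname{pd}_RR/J<\infty$, then $\mathbf D=\mathbf E$ [9, Observation 1.7].

**Question.** *Over which Gorenstein rings, and for which $q$, does $\mathbf D=\mathbf E$ force $\operatorname{pd}_RR/J<\infty$?*

Kustin and Vraciu [9] showed that it does for every $q$ when $R$ is a complete intersection. They left the Gorenstein case open, with partial results for F-pure rings. Socle degrees of Frobenius powers over hypersurfaces are studied further in [8]. Their asymptotic behavior has been studied by means of syzygy bundles by Brenner [2] and Li [10, 11]. Dao, Li and Miller [3] showed that Frobenius need not be Tor-rigid over Gorenstein rings, but their examples are not modules of finite length.

We compare lists lexicographically, a list being larger than each of its proper initial segments.

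**Theorem A.** *Assume one of the following.*

1. *$R$ is a complete intersection, or $n=0$.*
2. *$n=1$ and $R$ is geometrically reduced.*
3. *$n=1$ and $q>a+w$, where $R$ is generated as an algebra in degrees at most $w$.*
4. *$n=2$, $R$ is geometrically reduced, and $q>r(a+2h)$. Here $R\otimes_k\bar k$ has a system of parameters consisting of two forms of degree $h$, and $r$ is its colength.*
5. *$n=2$ and $R$ is standard graded and F-pure.*

*Then the following are equivalent:*

**(a)** $\operatorname{pd}_RR/J<\infty$;  **(b)** $\mathbf D=\mathbf E$;  **(c)** $\mathbf D\le_{\rm lex}\mathbf E$.

For instance, (c) holds if $L\le\ell$ and $D_i\le qd_i-(q-1)a$ for all $i\le L$. So the theorem is stronger than that of [9] even for complete intersections. The bounds on $q$ do not depend on $J$. For standard gradings they read $q>a+1$ in (3) and $q>e(R)(a+2)$ in (4), where $e(R)$ is the multiplicity.

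**Theorem B.** *Let $k$ be algebraically closed. In each of the following situations there is a pair $(R,J)$ with $\mathbf D=\mathbf E$ and $\operatorname{pd}_RR/J=\infty$.*

1. *$n\ge1$, and $q$ is any prescribed power of $p$.*
2. *$n\ge2$, for all $q$ at once.*
3. *$n\ge2$, $R$ is a standard graded normal domain, and $q$ is any prescribed power of $p$.*
4. *$n\ge3$, $R$ is a standard graded F-pure normal domain, for all $q$ at once.*

The two theorems answer the Question in each dimension for the following classes of Gorenstein rings.

| | the converse holds for every $q$ | it holds for $q\ge q_0(R)$, but no $q$ works for all $R$ | for some $R$ it fails for every $q$ |
|---|---|---|---|
| all rings | $n=0$ | $n=1$ | $n\ge2$ |
| geometrically reduced rings | $n\le1$ | $n=2$ | $n\ge3$ |
| standard graded F-pure rings | $n\le2$ | — | $n\ge3$ |

Part (4) of Theorem B is a short calculation in a Veronese ring, the source of non-rigidity used in [3]. It is included to complete the table. We do not claim that the numerical bounds in Theorem A are optimal, and we do not treat small $q$ for two-dimensional F-pure rings with a non-standard grading.

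## 1. Notation and reductions.

Modules are graded and finitely generated, except for local cohomology and modules of fractions. We write $M^*=\operatorname{Hom}_R(M,R)$ and $U=\operatorname{Spec}R\setminus\{\mathfrak m\}$. Let $F=-\otimes_R{}^\phi R$ be base change along the $q$-th power map, graded so that $F(R(-j))=R(-qj)$. Put
$$\beta_M(t)=\sum_j\dim_k(M/\mathfrak mM)_j\,t^j,\qquad\text{so that}\qquad\beta_{FM}(t)=\beta_M(t^q).$$
For a Laurent polynomial $f$, we write $f\succ0$ if $f\neq0$ and its coefficient of lowest degree is positive. This property survives the addition of a polynomial with non-negative coefficients. Set
$$W=\operatorname{Ext}^n_R(R/J,R),\qquad W'=\operatorname{Ext}^n_R(R/J^{[q]},R),\qquad\Delta=\beta_{W'}(t)-\beta_W(t^q).$$

**Observation 1.1.** *One has $\mathbf D=\mathbf E$ if and only if $\Delta=0$, and $\mathbf D>_{\rm lex}\mathbf E$ if and only if $\Delta\succ0$.*

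*Proof.* The module $W(a)$ is the graded $k$-dual of $R/J$, so the minimal generators of $W$ have degrees $a-d_i$. Likewise those of $W'$ have degrees $a-D_i$. Finally, $q(a-d_i)=a-\bigl(qd_i-(q-1)a\bigr)$. ∎

Let $G_\bullet$ be the minimal free resolution of $R/J$. For $n\geq1$, let $E=\operatorname{coker}(G_{n+1}\to G_n)$, and put
$$X=E^*,\qquad Y=(FE)^*.$$
The module $E$ is maximal Cohen–Macaulay and locally free on $U$. Thus $X^*=E$, and $X$ is free if and only if $\operatorname{pd}_RR/J<\infty$. Applying $F$ to $u\colon E\to R$ gives an element $u^{[q]}\in Y$. The map $u\mapsto u^{[q]}$ is additive, and $(cu)^{[q]}=c^qu^{[q]}$ for $c\in R$.

**Lemma 1.2.** *For $n\ge1$, one has $\Delta\ge\beta_Y(t)-\beta_X(t^q)$ coefficientwise.*

*Proof.* Let $u_1,\dots,u_m\in X$ be the images of a homogeneous basis of $G_{n-1}^*$. Then $W=X/\sum Ru_i$.

The homology of $FG_\bullet$ has finite length, and $\operatorname{Ext}^i_R(-,R)$ vanishes on modules of finite length for $i\ne n$. Hence $H^n((FG_\bullet)^*)=\operatorname{Ext}^n_R(H_0(FG_\bullet),R)$. This says that $W'=Y/\sum Ru_i^{[q]}$.

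A linear relation among the $u_i$ modulo $\mathfrak mX$ gives one among the $u_i^{[q]}$ modulo $\mathfrak mY$. So the span of the $u_i^{[q]}$ in $(Y/\mathfrak mY)_{qj}$ has dimension at most that of the span of the $u_i$ in $(X/\mathfrak mX)_j$. In degrees not divisible by $q$ the former span is zero. ∎

**Observation 1.3.** *Let $g_1,\dots,g_m$ minimally generate $J$. If $\sum c_ig_i^q=0$ with some $c_i\notin\mathfrak m^{[q]}$, then $\operatorname{Tor}_1^R(R/J,{}^\phi R)\ne0$, and $\operatorname{pd}_RR/J=\infty$.*

*Proof.* The image of $FG_2$ lies in $\mathfrak m^{[q]}FG_1$, so $(c_i)$ is a cycle and not a boundary. By [12, Théorème I.1.7], this Tor vanishes for modules of finite projective dimension. ∎

**Outline 1.4.** In Theorem A, only (c)⇒(a) needs proof. By Observation 1.1, we must show that
$$\operatorname{pd}_RR/J=\infty\quad\Longrightarrow\quad\Delta\succ0 .$$
Socle degrees, projective dimension and the hypotheses are preserved by extension of $k$. For F-purity, this follows from Fedder's criterion [5]: $P/C$ is F-pure if and only if $C^{[p]}:C\not\subseteq\mathfrak m_P^{[p]}$, where $P$ is a polynomial ring. So **from now on $k$ is algebraically closed**.

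Section 2 treats complete intersections. Sections 3 and 4 treat dimension at most two, mainly through Lemma 1.2. Sections 5 and 6 prove Theorem B. Every example satisfies the hypothesis of Observation 1.3, so it also violates the Tor-vanishing conclusion of [9, Theorem 1.8].

It suffices to construct each example in the smallest stated dimension. Indeed, adjoining a variable of degree one to both $R$ and $J$ multiplies $\Delta$ by $t^{-q}$ and preserves the relation in Observation 1.3.

## 2. The complete intersection case.

As in [4] and [9], we use the monomials in the defining equations.

**Proposition 2.1.** *If $R$ is a complete intersection and $\operatorname{pd}_RR/J=\infty$, then $\Delta\succ0$.*

*Proof.* Write $R=P/C$, where $P$ is a polynomial ring and $C$ is generated by a homogeneous regular sequence $f_1,\dots,f_c$. Put $\sigma=\sum\deg f_i$ and $\rho=(q-1)\sigma$. Let $F_P$ be the Frobenius functor of $P$, which is exact, and let $N=F_P(W)$. Then $N/CN=FW$.

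For an $R$-module $M$ of finite length, $\operatorname{Ext}^n_R(M,R)=\operatorname{Ext}_P^{n+c}(M,P)(-\sigma)$. Hence
$$N=\operatorname{Ext}^{n+c}_P\bigl(F_P(R/J),P\bigr)(-q\sigma).$$
Since $R/J^{[q]}=F_P(R/J)\otimes_PR$, duality gives $W'=(0:_NC)(\rho)$. Multiplication by $y=(f_1\cdots f_c)^{q-1}$ therefore defines an $R$-linear map of degree zero
$$\theta\colon FW\longrightarrow W'.$$

Regard $N$ as a module over $\Lambda=k[f_1,\dots,f_c]/(f_1^q,\dots,f_c^q)$. This algebra is self-injective, and $y$ spans its socle. A homogeneous element not killed by $y$ thus generates a free summand. So $N=N^{\rm fr}\oplus N''$ as graded $\Lambda$-modules, with $N^{\rm fr}$ free and $yN''=0$.

We claim that $N''\ne0$. The Frobenius map of $R$ factors as a flat map $R\to P/C^{[q]}$ followed by the quotient map onto $R$. Moreover $P/C^{[q]}$ is free over $\Lambda$, and $R=(P/C^{[q]})\otimes_\Lambda k$. Therefore
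$$\operatorname{Tor}^R_1(W,{}^\phi R)\cong\operatorname{Tor}_1^{P/C^{[q]}}(N,R)\cong\operatorname{Tor}_1^\Lambda(N,k).$$
Over a complete intersection, the vanishing of the left side implies $\operatorname{pd}_RW<\infty$, by Avramov and Miller [1]. Then $W$ would be perfect, and so would $\operatorname{Ext}^n_R(W,R)\cong R/J$. This proves the claim.

On the summands coming from $N^{\rm fr}$ the map $\theta$ is bijective, and on those coming from $N''$ it is zero. Thus
$$\ker\theta\cong N''/CN'',\qquad\operatorname{coker}\theta\cong(0:_{N''}C)(\rho).$$
Let $j$ be the initial degree of $N''$, and take $0\ne v\in N''_j$. Choose a monomial $\mu$ in the $f_i$, maximal under divisibility, with $\mu v\ne0$. Then $C\mu v=0$. Also $\deg\mu<\rho$, because $yv=0$. So the initial degree $i$ of $\operatorname{coker}\theta$ is less than $j$.

Hence $\theta$ is bijective in degrees below $i$, and it is injective but not surjective in degree $i$. It follows that $W'$ and $FW$ have equally many minimal generators in each degree below $i$, and that $W'$ has more in degree $i$. ∎

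## 3. Dimensions zero and one.

In the first two results, the top socle degree alone gives the conclusion.

**Observation 3.1.** *If $n=0$ and $J\neq0$, then $D_1>qd_1-(q-1)a$.*

*Proof.* The ideal $J$ contains the socle $R_a$, so $d_1<a$. Since $J^{[q]}\subseteq J$, we get $D_1\ge d_1>qd_1-(q-1)a$. ∎

For $n=1$ we have $E=J$, and $\operatorname{pd}_RR/J<\infty$ if and only if $J$ is principal.

**Proposition 3.2.** *If $n=1$, $q>a+w$, and $J$ is not principal, then $D_1>qd_1-(q-1)a$.*

*Proof.* Let $b$ be the least integer such that $J_{\le b}$ generates an $\mathfrak m$-primary ideal. Then $J_{<b}$ lies in a minimal prime $\mathfrak p$, so $J^{[q]}\subseteq\mathfrak p+R_{\ge qb}$. Choose an algebra generator $x\notin\mathfrak p$ of degree at most $w$. Some power of $x$ has degree in $[qb-w,\,qb-1]$, and this power is not in $J^{[q]}$. So $D_1\ge qb-w$.

Let $u\in X=J^*$ be nonzero and homogeneous. It cannot kill $J_{\le b}$, since it would then factor through a module of finite length. Also $u(J)\subseteq\mathfrak m$, because $J$ has rank one and is not free. Hence $\deg u\ge1-b$. As $W$ is a quotient of $X$, this gives $a-d_1\ge1-b$. Therefore
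$$qd_1-(q-1)a\le qb-q+a<qb-w\le D_1.\qquad∎$$

**Proposition 3.3.** *If $n=1$, $R$ is reduced, and $J$ is not principal, then $\beta_Y(t)-\beta_X(t^q)\succ0$.*

*Proof.* Inverting the homogeneous nonzerodivisors of $R$ gives a finite product $Q=\prod_ck[T_c^{\pm1}]$. The *support* of an element of $Q$ is the set of its nonzero coordinates. We identify
$$X=R:_QJ,\qquad Y=R:_QJ^{[q]},\qquad u^{[q]}=u^q.$$
Since $J^{[q]}\subseteq J^q$, every product of $q$ elements of $X$ lies in $Y$.

Suppose that $\delta=\beta_Y(t)-\beta_X(t^q)$ does not satisfy $\delta\succ0$. We prove the following statement by induction on $j$. It is trivial for $j\ll0$.

> The submodule generated by $X_{<j}$ has homogeneous minimal generators $v_1,\dots,v_m$ with disjoint supports. The module $Y$ agrees with $\sum Rv_i^q$ in degrees below $qj$, and $\delta$ has no terms in those degrees.

Assume it for $j$, and let $u\in X_j$. The element $v_i^{q-1}u\in Y$ has degree less than $qj$. Considering supports, we get $v_i^{q-1}u=c_iv_i^q$ for a homogeneous $c_i\in R$. So $u-\sum c_iv_i$ belongs to
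$$V=\{v\in X_j\mid vv_i=0\text{ for all }i\}.$$
Thus $X_j=V\oplus(\sum Rv_i)_j$, and $l=\dim V$ is the coefficient of $t^j$ in $\beta_X$.

Choose a basis $u_1,\dots,u_l$ of $V$ in reduced echelon form: each $u_i$ has a pivot coordinate at which it is nonzero and all the others vanish. Let $V^q\subseteq Y_{qj}$ be the span of all products of $q$ elements of $V$. It contains the independent elements $u_1^q,\dots,u_l^q$. It also meets $(\mathfrak mY)_{qj}=(\sum Rv_i^q)_{qj}$ trivially. Hence the coefficient of $t^{qj}$ in $\delta$ is non-negative, and by our supposition it is zero.

It follows that the $u_i^q$ span $V^q$, and that they span $Y_{qj}$ modulo $\mathfrak mY$. For $i\ne i'$, the element $u_i^{q-1}u_{i'}\in V^q$ vanishes at every pivot, so it is zero. Thus the $u_i$ have disjoint supports. The coefficients of $\delta$ in degrees strictly between $qj$ and $q(j+1)$ are non-negative, so they vanish as well. This completes the induction.

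For $j\gg0$ we obtain $X=\bigoplus Rv_i$ and $Y=\bigoplus Rv_i^q$. As $1\in X$, the element $v=\sum v_i$ is a unit of $Q$. Let $\epsilon_i$ be the idempotent with the same support as $v_i$. Put $B=\bigoplus R\epsilon_i$ and $\mathfrak c=R:_QB$, a nonzero homogeneous ideal of $R$. Then $X=vB$ and $Y=v^qB$.

The ideals $J$ and $J^{[q]}$ are reflexive, so $J=v^{-1}\mathfrak c$ and $J^{[q]}=v^{-q}\mathfrak c$. Hence $\mathfrak c^{[q]}=\mathfrak c$, which forces $\mathfrak c=R$. So $J$ is principal, a contradiction. ∎

With Proposition 2.1 and Lemma 1.2, this proves cases (1)–(3) of Theorem A.

## 4. Dimension two.

Assume (4) or (5) of Theorem A, so that $R$ is reduced. Let $x,y$ be a system of parameters of degree $h$, and put $A=k[x,y]$ and $s=a+2h\ge0$. Then $R$ is free over $A$ of rank $r$, and $R\cong\operatorname{Hom}_A(R,A)(-s)$.

In case (5) we take $h=1$. Frobenius is injective on $H^2_{\mathfrak m}(R)$, so $a\le0$. If $a<0$, then $R/(x,y)$ is Gorenstein with socle degree at most one. In that event $R$ is a hypersurface, and Section 2 applies. So in case (5) we assume $a=0$. In both cases we now have
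$$q>a+h.\tag{4.1}$$

**Lemma 4.2.** *Let $I\ne0$ be a homogeneous ideal containing no power of $\mathfrak m$. There are a minimal prime $\mathfrak p\not\supseteq I$ and a nonzero homogeneous map $f\colon I^{[q]}\to R$ with the following property.*

- *In case* (4)*, $f$ has negative degree.*
- *In case* (5)*, $f$ has degree zero. Modulo $\mathfrak p$, it is multiplication by a rational function on $\operatorname{Proj}R/\mathfrak p$ which is not a $q$-th power.*

*Proof.* The curve $C=\operatorname{Proj}R$ is connected, since $\operatorname{depth}R=2$. The set $V(I)$ is a nonempty proper closed subset of $C$. So some component of $C$ meets $V(I)$ without lying in it. This gives homogeneous primes $\mathfrak p\subset\mathfrak P$, of heights $0$ and $1$, with $I\subseteq\mathfrak P$ and $I\not\subseteq\mathfrak p$.

*Case* (4). Let $S$ be the normalization of $R/\mathfrak p$, let $\mathfrak Q$ be a prime of $S$ over $\mathfrak P$, and let $H=\mathfrak Q^{(q)}$. There is a nonzero natural map $I^{[q]}\to H$. Both $S$ and $H$ are maximal Cohen–Macaulay, so
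$$S\cong\bigoplus_{i=1}^{r'}A(-m_i),\qquad H\cong\bigoplus_{i=1}^{r'}A(-n_i),\qquad\text{with }r'\le r\text{ and all }m_i\ge0.$$
Write $\mathfrak Q\cap A=(z)$. The module $(S/H)_{(z)}$ has length at least $q$ over $A_{(z)}$. So $z^q$ divides the determinant of the inclusion $H\subseteq S$. Taking degrees gives
$$\textstyle\sum n_i\ \ge\ \sum n_i-\sum m_i\ \ge\ q\ >\ r's.$$
Hence some $n_i>s$. Thus
$$\operatorname{Hom}_R(H,R)\cong\operatorname{Hom}_A(H,A)(-s)\cong\bigoplus A(n_i-s)$$
has a nonzero element of negative degree. This element is an injective map, because every proper quotient of the $R$-module $H$ is torsion over $A$. Compose it with $I^{[q]}\to H$.

*Case* (5). Here $\omega_C\cong\mathcal O_C$. Let $\Gamma$ be the normalization of $\operatorname{Proj}R/\mathfrak p$, let $P\in\Gamma$ lie over $\mathfrak P$, and let $Z$ be the conductor divisor on $\Gamma$. By adjunction, $\omega_\Gamma\cong\mathcal O_\Gamma(-Z)$.

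The divisor $Z$ is reduced. To see this, let $\mathcal O$ be a local ring of $C$, and extend a Frobenius splitting $\tau$ of $\mathcal O$ to its total quotient ring. If $b$ and $c$ lie in the normalization and $c^p$ lies in the conductor, then $bc=\tau((bc)^p)\in\mathcal O$. So the conductor is a radical ideal of the normalization.

Any $f\in H^0(\Gamma,\mathcal O(qP-Z))$, extended by zero on the other components, multiplies the sheaf of $I^{[q]}$ into the conductor. It therefore defines a map $I^{[q]}\to R$ of degree zero. There are two possibilities.

- If $\Gamma$ has genus one, then $Z=0$. Take $f$ non-constant. A $q$-th root of $f$ would have a single simple pole, which is impossible.
- Otherwise $\Gamma=\mathbb P^1$ and $Z=P_1+P_2$, where $P_1\ne P_2$ and we may assume $P_1\ne P$. Take $f$ with divisor $P_1+(q-1)P_2-qP$. It has a simple zero at $P_1$, so it is not a $q$-th power. ∎

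We now enlarge the class of modules, in order to argue by induction. Let $X$ be any module which is locally free on $U$ and satisfies $H^0_{\mathfrak m}(X)=0$. Put
$$Y(X)=\bigl(F(X^*)\bigr)^*=\Gamma(U,\widetilde{FX}).$$
The two descriptions agree because the first module has depth two and coincides with $FX$ on $U$. For $u\in X$, let $u^{[q]}\in Y(X)$ be the map $\psi\otimes1\mapsto\psi(u)^q$. For $X=E^*$ this is the notation of Section 1.

**Proposition 4.3.** *If such a module $X$ is not free, then $\beta_{Y(X)}(t)-\beta_X(t^q)\succ0$.*

*Proof.* Write $Y=Y(X)$ and suppose that the inequality fails. We show that $X$ is free, by induction on its number of generators. We may assume $X\ne0$, and shift so that $X$ has initial degree $0$. Let $u_1,\dots,u_m$ be a basis of $X_0$.

The module $X$ embeds in $X^{**}$, the ring $R$ is reduced, and $k$ is perfect. So the $u_i^{[q]}$ are linearly independent. The failure of the inequality then forces three things:

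- $Y_{<0}=0$;
- $Y_0=\{v^{[q]}\mid v\in X_0\}$;
- $Y$ has no minimal generators in degrees $1,\dots,q-1$.

*Step 1. For $0\ne u\in X_0$, the ideal $I=\{\psi(u)\mid\psi\in X^*\}$ contains a power of $\mathfrak m$.*

Suppose not, and take $\mathfrak p$ and $f$ from Lemma 4.2. The image of $u^{[q]}$ is $I^{[q]}$, so $f\circ u^{[q]}$ is a nonzero element of $Y$. In case (4) it has negative degree, a contradiction. In case (5) it equals $v^{[q]}$ for some $v\in X_0$. Choose a homogeneous $\psi$ with $\psi(u)\notin\mathfrak p$. Then $f=(\psi(v)/\psi(u))^q$ modulo $\mathfrak p$, again a contradiction.

*Step 2. The map $R^m\to X$ given by the $u_i$ is locally split injective on $U$.*

Otherwise the cokernel of the dual map $X^*\to R^m$ is supported at a homogeneous prime $\mathfrak P$ of height one. Tensor this cokernel with the graded fraction field $k[T^{\pm1}]$ of $R/\mathfrak P$. The result is a nonzero graded free module generated in degree zero. So some nonzero vector $(c_i)\in k^m$ satisfies $\sum c_i\psi(u_i)\in\mathfrak P$ for all $\psi\in X^*$. This contradicts Step 1 for $u=\sum c_iu_i$.

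We thus have an exact sequence $0\to R^m\to X\to X'\to0$, with $X'$ locally free on $U$. Also $H^0_{\mathfrak m}(X')=0$, since $H^1_{\mathfrak m}(R)=0$.

*Step 3. One has $Y(X')=Y/R^m$.*

Write $Y'=Y(X')$. Applying $F$ and taking sections over $U$ gives an exact sequence
$$0\to R^m\to Y\to Y'\to H^2_{\mathfrak m}(R)^m,$$
in which the first map is given by the $u_i^{[q]}$. The module $Y/R^m$ vanishes in degrees below $q$, and $H^2_{\mathfrak m}(R)$ vanishes in degrees above $a$. So $Y'_j=0$ for $a<j<q$. By (4.1), this range contains $a+1,\dots,a+h$. Since $x$ is a nonzerodivisor on $Y'$ of degree $h$, we get $Y'_j=0$ for $j\le a$ as well. Hence the map $Y'\to H^2_{\mathfrak m}(R)^m$ is zero.

It follows that $\beta_X=m+\beta_{X'}$ and $\beta_Y=m+\beta_{Y'}$. So the inequality fails for $X'$ too. By induction $X'$ is free, and then so is $X$. ∎

Together with Lemma 1.2, this completes the proof of Theorem A. ∎

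The arguments of Sections 2 and 4 never use that $R/J$ is cyclic. In those cases, Theorem A holds for every graded module $M$ of finite length, with $FM$ in place of $R/J^{[q]}$.

## 5. Examples with nilpotent elements.

We use a standard construction. Let $B$ be a graded Cohen–Macaulay algebra, and suppose that $\omega_B(-s)$ lives in positive degrees. Then the idealization $R=B\ltimes\omega_B(-s)$ is Gorenstein with $a(R)=s$, because $\operatorname{Hom}_B(R,\omega_B)\cong R(s)$.

**Example 5.1 (dimension one, prescribed $q$).** We first build a ring in which the top socle degree of a Frobenius power is *smaller* than predicted. Give $T$ degree $q^2$, and put
$$B=k\oplus T^{q+1}k[T],\qquad\Omega=\operatorname{span}_k\{T^i\mid i\ge0,\ i\ne q\}.$$
The semigroup of $B$ has Frobenius number $q$, and $\omega_B=\Omega(q^3)$. Thus $R_1=B\ltimes\Omega(-q)$ is Gorenstein, with $a_1=a(R_1)=q^3+q$. All its degrees are multiples of $q$.

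Let $I=T^{q+1}\Omega\subset B$ and $J_1=I\oplus\Omega(-q)$. Then $R_1/J_1$ has basis $1,T^{2q+1}$. Its only socle degree is $d=(2q+1)q^2$, and
$$qd-(q-1)a_1=q^4+2q^3-q^2+q.\tag{5.2}$$

The ideal $I$ contains $T^{q+1}$ and $T^{q+2}$. So $I^{[q]}\supseteq T^{q^2+q}(B+T^qB)$. Consequently $I^{[q]}$ contains $T^i$ for all $i\ge q^2+2q$, and $I^{[q]}\Omega$ contains $T^i$ for all $i\ge q^2+q$. The top degree of $R_1/J_1^{[q]}$ is therefore at most
$$\max\{q^2(q^2+2q-1),\ q+q^2(q^2+q-1)\},$$
which is less than (5.2). In particular, the lower bound of [9, Proposition 6.1] does not extend to all Gorenstein rings.

Let $W_1$ and $W_1'$ be the modules of Section 1 for $(R_1,J_1)$. Then $W_1$ is cyclic, generated in degree $g=a_1-d$. The minimal generators of $W_1'$ have degrees $q\gamma_1,\dots,q\gamma_l$, for integers $\gamma_i>g$. Now put
$$R_2=k[z_1,\dots,z_l]/(z_1^2,\dots,z_l^2),\qquad\deg z_i=\gamma_i-g>0,$$
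$$R=R_1\otimes_kR_2,\qquad J=J_1R+(z_1\cdots z_l).$$
The annihilator of $z_1\cdots z_l$ in $R_2$ is $(z_1,\dots,z_l)$, and $J^{[q]}=J_1^{[q]}R$. By the Künneth formula,
$$W=W_1\otimes_k(z_1,\dots,z_l),\qquad W'=W_1'\otimes_kR_2.$$
Their minimal generators have degrees $\gamma_i$ and $q\gamma_i$ respectively, so $\Delta=0$. The minimal generator $z_1\cdots z_l$ of $J$ has zero $q$-th power, so Observation 1.3 applies. This proves Theorem B(1).

**Example 5.3 (dimension two, all $q$).** Let $A=k[x,y]$ with the standard grading, and give $z$ degree $2$. Let $N$ be the free $A$-module with basis $u,v$ in degree $1$. The rules
$$zu=xy\,u-x^2v,\qquad zv=y^2u-xy\,v$$
define an operator of square zero, so they make $N$ a module over $A[z]/(z^2)$. Put
$$B=A[z]/(z^2)\ltimes(N\oplus N),\qquad R=B\ltimes\omega_B(-1).$$
The algebra $B$ is free over $A$, with a basis in degrees $0,1,1,1,1,2$. So $\omega_B$ lives in non-negative degrees, and $R$ is Gorenstein of dimension two with $a=1$.

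Let $u_1,u_2\in R$ be the two copies of $u$, and set
$$J=(x^2,y^2):_R(u_1,u_2).$$
The Gorenstein ring $R/(x^2,y^2)$ has socle degree $5$. In it, the annihilator of $J$ is minimally generated by $u_1,u_2$. By duality [9, Observation 1.4], the socle degrees of $R/J$ are $4,4$.

Let $\pi\colon R\to A$ be the projection. Its kernel is the sum of $Az$, $N\oplus N$ and $\omega_B(-1)$, each of which has square zero. Hence $c^q=\pi(c)^q$ for all $c\in R$.

We claim that $\pi(J)=(x,y)^2$. The ideal $J$ contains $x^2$, $y^2$ and $xy-z$, since $(xy-z)u=x^2v$. Conversely, suppose that $\lambda+\nu\in J$, with $\lambda\in A_1$ and $\nu\in(\ker\pi)_1$. The component of $(\lambda+\nu)u_1$ in $N\oplus N$ is $\lambda u_1$. It has degree $2$ and lies in $(x^2,y^2)(N\oplus N)$, so $\lambda=0$. This proves the claim.

Thus $J^{[q]}=(x^q,y^q)^2R$ for every $q$. Since $R$ is free over $A$, the ring $R/J^{[q]}$ has the resolution
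$$0\to R(-3q)^2\to R(-2q)^3\to R.$$
Its socle degrees are $3q+1,\,3q+1$, and $3q+1=4q-(q-1)a$. So $\mathbf D=\mathbf E$ for every $q$. Finally, $u_1$ is a minimal generator of $J$ with $u_1^q=0$, so Observation 1.3 applies. This proves Theorem B(2).

## 6. Examples which are normal.

We use the fact that the canonical module of a Veronese subring of a Cohen–Macaulay ring is the corresponding Veronese submodule of the canonical module [6].

Fix $q$, and let $q'$ denote either $1$ or $q$. For a vector bundle $\mathcal E$, write $\mathcal E^{(q')}$ for its pullback under the $q'$-th power map. Let $\mathbb G\subset\mathbb P^5$ be the Grassmannian of rank two quotients of $k^4$, with its tautological sequence
$$0\to\mathcal S\to\mathcal O^4\to\mathcal Q\to0.$$
Both $\mathcal Q$ and $\mathcal S^*$ are rank two quotients of $\mathcal O^4$ with determinant $\mathcal O(1)$.

**Lemma 6.1.** *There is a smooth complete intersection curve $C\subset\mathbb G$, with $\omega=\omega_C=\mathcal O_C(N)$ and $N>q$, such that for $\mathcal E\in\{\mathcal Q,\mathcal S^*\}$ and $q'\in\{1,q\}$:*

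**(i)** *the natural map $k^4\to H^0(C,\mathcal E^{(q')})$ is bijective;*

**(ii)** *$H^0(C,\mathcal E^{(q')}\otimes\omega^j)=0$ for $j<0$.*

*Proof.* We first prove (i) with $\mathbb G$ in place of $C$. By symmetry we may take $\mathcal E=\mathcal Q$. A section of $\mathcal Q^{(q')}$ is a regular map $\sigma$ from the $2\times4$ matrices of rank two to $k^2$ such that
$$\sigma(g\Xi)=g^{[q']}\sigma(\Xi)\qquad\text{for all }g\in GL_2 .$$
It is a polynomial map, since the matrices of smaller rank have codimension three.

Diagonal and permutation matrices $g$ show that $\sigma(\Xi)=(f(\xi_1),f(\xi_2))$, where $\xi_1,\xi_2$ are the rows of $\Xi$ and $f$ is a form of degree $q'$. Elementary matrices show that $f$ is additive. So $f$ is a linear combination of the $q'$-th powers of the four variables, as required.

Let $C$ be cut out on the quadric $\mathbb G$ by three general forms of degree $m\gg0$. Then $C$ is smooth and connected, and $N=3m-4>q$. By Serre duality and Serre vanishing, $H^i(\mathbb G,\mathcal E^{(q')}(-jm))=0$ for $i\le3$ and $j=1,2,3$. The Koszul complex now gives $H^0(\mathbb G,\mathcal E^{(q')})\cong H^0(C,\mathcal E^{(q')})$, which proves (i).

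For (ii), note that $\mathcal E^{(q')}\cong(\mathcal E^{(q')})^*(q')$ is a subbundle of $\mathcal O(q')^4$, and that $N>q'$. ∎

**Example 6.2 (dimension two, prescribed $q$).** Take $C$ as in Lemma 6.1, and let
$$R=\bigoplus_{j}H^0(C,\omega^j).$$
This is the $N$-th Veronese subring of the coordinate ring of $C$, which is a normal complete intersection with $a$-invariant $N$. So $R$ is a standard graded normal Gorenstein domain, with $n=2$ and $a=1$. From now on all bundles are restricted to $C$, and $\Gamma_*(\mathcal E)=\bigoplus_jH^0(\mathcal E\otimes\omega^j)$.

*The map $R^4\to\Gamma_*(\mathcal Q^{(q')})$ is surjective, and it is bijective in degree zero.* In degrees $j\le0$ this is Lemma 6.1. In degree $j\ge1$, its cokernel is the kernel of $H^1(\mathcal S^{(q')}\otimes\omega^j)\to H^1(\omega^j)^4$. By Serre duality, this kernel is dual to the cokernel of
$$H^0(\omega^{1-j})^4\to H^0\bigl((\mathcal S^*)^{(q')}\otimes\omega^{1-j}\bigr).$$
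That cokernel vanishes, by (i) for $j=1$ and by (ii) for $j\ge2$.

Put $\mathcal V=\mathcal Q^{\oplus N}$. This bundle is globally generated, of rank $2N$ and determinant $\omega$, and $h^0(\mathcal V)=4N$. The tuples of $2N+1$ sections which fail to span a given fiber form a set of codimension two. So $2N+1$ general sections generate $\mathcal V$, and they are linearly independent. We obtain an exact sequence
$$0\to\omega^{-1}\xrightarrow{(l_0,\dots,l_{2N})}\mathcal O_C^{2N+1}\to\mathcal V\to0,$$
where the $l_i\in R_1$ have no common zero. Let $J=(l_0,\dots,l_{2N})$.

Pull this sequence back under the $q'$-th power map and take cohomology. This gives
$$\operatorname{coker}\bigl(R^{2N+1}\to\Gamma_*(\mathcal V^{(q')})\bigr)\cong\bigl(0:_{H^2_{\mathfrak m}(R)}J^{[q']}\bigr)(-q')\cong\operatorname{Ext}^2_R(R/J^{[q']},R)(-q').$$
The module $\Gamma_*(\mathcal V^{(q')})$ is minimally generated by $4N$ elements of degree zero, and the $2N+1$ chosen sections remain independent in it. So the cokernel is minimally generated by $2N-1$ elements of degree zero. Hence
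$$\beta_W=(2N-1)t^{-1},\qquad\beta_{W'}=(2N-1)t^{-q},\qquad\Delta=0.$$

It remains to see that the projective dimension is infinite. By Lemma 6.1(i),
$$H^0(\mathcal Q^*)=\ker\bigl(k^4\to H^0(\mathcal S^*)\bigr)=0.$$
So $H^0(\mathcal V^*)=0$, and the $l_i$ are linearly independent. If $g$ is the genus of $C$, then
$$(2N+1)\dim R_1=(2N+1)g>(2q+1)(g-1)=\dim R_{q+1}.$$
Thus the $l_i^q$ satisfy a nonzero relation with linear coefficients, and Observation 1.3 applies. This proves Theorem B(3).

This example shows that the bound in Theorem A(4) cannot be replaced by a function of the $a$-invariant alone, even for standard graded normal domains. Some lower bound on $q$ is familiar from the homological criteria of Koh and Lee [7].

**Example 6.3 (dimension three, all $q$).** Let $S=k[x,y,z]$, and let $R=\bigoplus_jS_{3j}$ with its standard grading. This is a normal Gorenstein domain with $a=-1$. It is F-pure, being a direct summand of $S$.

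Let $I\subset S$ be generated by the seven cubic monomials other than $x^2y$, $y^2z$, $z^2x$, and let $J=I\cap R$. The ideal $I$ contains all quartics, and every quadratic monomial divides one of the three omitted cubics. So the socle degrees of $S/I$ are $3,3,3$.

Let $q'=p^i$ with $i\geq0$. Since $S$ is regular, the graded dual of $S/I^{[q']}$ is minimally generated by three elements of degree $-(6q'-3)$. The graded dual of $R/J^{[q']}$ is the part of this module in degrees divisible by $3$. It is minimally generated over $R$ by the same three elements. So $R/J^{[q']}$ has three socle degrees, all equal to $2q'-1$. Since $2q-1=q\cdot1-(q-1)a$, we have $\mathbf D=\mathbf E$ for every $q$.

Finally, choose $c\in\{0,1,2\}$ with $3\mid q+c$. The relation
$$x^cz^q\,(x^3)^q-x^{c+q}\,(x^2z)^q=0$$
has coefficients in $R$ of degree $\lceil q/3\rceil<q$. So Observation 1.3 applies. This proves Theorem B(4), and completes the proof of Theorem B. ∎
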